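# Separating Selection Bias from Measurement Error: Combining Big Data with Survey Data without a Gold Standard

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a non-probability sample and a reference survey disagree, the cause may be who was selected or how they were measured. These explanations are usually treated as confounded unless a validation sample, a re-interview or an instrument is available. We show that, for categorical data, the two unlinked samples suffice to separate them. Every item may be misclassified in both sources at unknown rates, and selection may depend on the true values of all items through a log-linear model. Let $m$ be the number of misclassification parameters and $c$ the number of interaction parameters omitted from the selection model. In tables above an explicit size, the population distribution, the selection bias and all error rates are globally identified for almost every population if $c>m$. They are not identified if $c<m$. With eight or more items of a common size of at least three, it is enough to omit the highest-order interaction. Items misclassified in both sources must enter the selection mechanism through interactions, so the bias of the Big Data is itself what reveals the errors. We also treat sum-of-trees selection models, low-order reference margins and differential misclassification, and we give root-$n$ estimators.

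## 1. Introduction

Methods for non-probability samples rely on a comparison. A large sample of unknown provenance is set beside a probability survey, and differences in their common variables are removed by weighting, by prediction, or by both (Elliott and Valliant, 2017; Chen, Li and Wu, 2020). The comparison presumes that the common variables are measured in the same way. With Big Data this is seldom true, since one source may use sensors and the other self-reports.

The study of Rafei, Flannagan, West and Elliott (2021) shows the consequence. They adjusted driving records from the second Strategic Highway Research Program (SHRP2) to the National Household Travel Survey (NHTS), using doubly robust estimators built on Bayesian additive regression trees (BART). The adjustment closed the gap for only one of four benchmark variables. They named measurement error as the leading suspect, along with failures of positivity and ignorability, and pointed to validation data as a remedy for it. More flexible modeling of selection cannot resolve this problem, because a saturated selection model explains any discrepancy between two positive tables.

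The same obstacle is well known in mixed-mode surveys as the confounding of selection and measurement effects (Vannieuwenhuyze and Loosveldt, 2013). Existing solutions supply further information of several kinds:

- covariates assumed to explain one of the two effects fully (Vannieuwenhuyze, Loosveldt and Molenberghs, 2014);
- re-interviews or units seen in both sources (Klausch et al., 2015; Kim and Tam, 2021);
- a latent measurement model (Cernat, 2015);
- trusted benchmarks (Sen and Lahiri, 2024).

Work on nonignorable selection, such as Lee, Morikawa and Kim (2026), takes the measurements to be accurate.

Identification without a gold standard has also been studied. Latent class methods use several conditionally independent measurements of one latent variable (Kruskal, 1977; Hui and Walter, 1980; Allman, Matias and Rhodes, 2009). Hausman, Abrevaya and Scott-Morton (1998) and Zhang, Tian and Li (2026) identify the errors in one variable through a model relating it to accurate covariates. The closest statistical result is that of Carroll, Chen and Hu (2010). They allow one covariate to be mismeasured in both of two samples, given accurate companion variables and an outcome distribution shared by the samples.

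Here each item is measured once per unit, the true items may be dependent in an unrestricted way, and no item has to be accurate or excluded from selection. Our main result is a counting rule, sharp up to the case of equality, for when selection and measurement can then be separated. To our knowledge, no previous result gives identification in this setting. The mechanism is that selection multiplies cell probabilities, whereas misclassification averages them. For a generic table, neither operation can imitate the other.

One special case is known in a different language. With main-effects selection and errors in one source, identification reduces to showing that a generic tensor has no nontrivial product symmetry. This was proved for a range of table sizes by Gour, Kraus and Wallach (2017) and Sauerwein et al. (2018). Once selection has interactions, that group structure is lost. We instead differentiate along a hypothetical second solution, an idea borrowed from tangency arguments for tensor identifiability (Chiantini and Ottaviani, 2012). A third derivative then shows that one spare equation is enough.

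Section 2 presents the model, the identification results and the estimators. Section 3 gives examples and examines the assumptions. Section 4 works out the conditions for the SHRP2 and NHTS variables, and Section 5 discusses limitations. Proofs are in the Appendix.

## 2. Methods

### 2.1 Notation

Let $S_B$ be a non-probability sample of size $n_B$, and let $S_R$ be a reference sample of size $n_R$ with inclusion probabilities $\pi_i^R$. Both record $p$ categorical items. Item $j$ has $k_j\ge2$ categories, so the set $\mathcal X$ of cells has $T=\prod_jk_j$ elements. An item may be a block of several variables. An outcome recorded in both sources, however badly, counts as an item.

Write $X$ for the true items, $W$ for the recorded items, and $q\in\mathbb R^{\mathcal X}$ for the population table of $X$. The probability of entering $S_B$ given $X=x$ is proportional to $s(x)=\exp\{v(x)\}$. We put $S=\operatorname{diag}(s)$ and regard $v$ as defined up to a constant. Products, ratios and logarithms of tables are taken cell by cell.

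For $I\subseteq\{1,\dots,p\}$, let $C_I$ be the usual analysis-of-variance space of interactions among the items in $I$. Its dimension is $\prod_{j\in I}(k_j-1)$. Let $V_\ell=\bigoplus_{|I|\le\ell}C_I$. We assume the following.

**C1. Positivity.** All entries of $q$ and $s$ are positive.

**C2. Selection model.** We have $v\in V$, where $V\supseteq V_1$ is a given sum of spaces $C_I$.

**C3. Item-wise errors.** Given $X$, the items are recorded independently of each other and of selection. In $S_B$, item $j$ has misclassification matrix $K_j^B(a,b)=P(W_j=a\mid X_j=b)$, and in $S_R$ it has $K_j^R$. These matrices are unknown for $j$ in given sets $J_B$ and $J_R$, respectively, and are the identity otherwise. Their diagonal entries exceed $1/2$.

**C4. Reference design.** The design-weighted table of $W$ in $S_R$ consistently estimates the population table of items recorded by that survey's method.

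Condition C2 permits selection on the outcome and on every other item. The diagonal condition in C3 fixes the category labels and ensures invertibility. Both $J_B$ and $J_R$ may contain all the items.

With $K^B=\bigotimes_jK_j^B$ and $K^R=\bigotimes_jK_j^R$, the two observable tables are

$$
r^B=\frac{K^BSq}{\langle s,q\rangle},\qquad r^R=K^Rq. \tag{2.1}
$$

We call $\theta=(q,v,K^B,K^R)$ *identified* if no other parameter in the model gives the same pair $(r^B,r^R)$. This is global uniqueness. Our identification proofs allow the competing matrices to range over a larger set $\mathcal K$: all real matrices with unit column sums and $K(a,a)>\sum_{b\ne a}|K(b,a)|$. This set is convex and relatively open, so an error rate of zero is not a boundary case.

The two counts that matter are

$$
m=\sum_{j\in J_B}k_j(k_j-1)+\sum_{j\in J_R}k_j(k_j-1),\qquad c=T-\dim V.
$$

We assume $m\ge1$ and put $\bar k=\max_{j\in J_B\cup J_R}k_j$. Items misclassified in both sources need one more condition on the true selection function.

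**C5. Interaction.** For each $j\in J_B\cap J_R$, arrange $s$ as a $k_j\times(T/k_j)$ matrix with rows indexed by $x_j$. Every $k_j\times k_j$ submatrix is nonsingular, and the same holds for $1/s$.

This condition is empty when each item is known to be accurate in at least one source. Otherwise it holds for almost every $v$ in any subspace containing the main effects and the two-way interactions that involve those items (Appendix A.2). The true mechanism can therefore be much simpler than the model $V$.

### 2.2 Separating selection from misclassification

Eliminating $q$ from (2.1) gives

$$
\log\{(K^B)^{-1}r^B\}-\log\{(K^R)^{-1}r^R\}\in V. \tag{2.2}
$$

This is a system of $c$ nonlinear equations in $m$ unknowns. Such a count does not in general imply local identification, much less global identification. Here it does.

**Theorem 1.** *Assume C1–C4.*

*(i) Suppose that $c\geq 1$ and*

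$$
m\left(\frac1c+\frac{7\bar k}{T}\right)<1. \tag{2.3}
$$

*For every $v\in V$ satisfying C5, there is a nonzero polynomial $\Delta_v$ such that $\theta$ is identified whenever $\Delta_v(q)\neq0$, whatever the misclassification matrices.*

*(ii) Suppose that $c<m$. For almost every $(q,v)$, and whenever the unknown misclassification matrices have positive entries, a continuum of parameters gives the same observable tables as $\theta$.*

*In particular, when $T>7\bar k\,m(m+1)$, the condition $c>m$ is sufficient for the conclusion of (i), and $c\ge m$ is necessary for generic identification.*

For bounded $k_j$, the table size $T$ grows exponentially in $p$, while $m$ grows at most linearly. The size requirement is therefore met once there are enough items. Theorem 1 also determines exactly how many orders of interaction can be allowed.

**Corollary 1.** *Let every item be misclassified in both sources, and let $V=V_\ell$ with $\ell\ge2$.*

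*(a) If there are $p\ge8$ items with a common number $k\ge3$ of categories, then $\theta$ is identified for almost every $(q,v)$ if and only if $\ell\le p-1$.*

*(b) If there are $p\ge11$ binary items, then $\theta$ is identified for almost every $(q,v)$ if and only if $\ell\le p-3$.*

In case (a), the selection model omits only the highest-order interaction. This is the restriction familiar from capture–recapture (Fienberg, 1972) and from panels with refreshment samples (Hirano et al., 2001). It allows $\log s$ to be any sum of trees in which no tree splits on all $p$ items.

### 2.3 General selection models and low-order margins

The next result allows any link function and does not need the full reference table. Suppose the Big Data items are accurate, so that $J_B=\emptyset$.

Call a set $\mathcal S$ of positive functions a *selection model of dimension at most $D$* if it is closed under positive scaling and is a countable union of $C^1$ images of open subsets of $\mathbb R^D$. For example, take probit BART (Chipman, George and McCulloch, 2010) with at most $D-1$ leaves in total and unknown tree structures.

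For $1\le t\le p$, define

$$
N_t=\min_{j\in J_R}\ \sum_{I\not\ni j,\ |I|\le t-1}\ \prod_{i\in I}(k_i-1).
$$

**Theorem 2.** *Assume C1, C3, C4 and $J_B=\emptyset$. Let $s$ belong to a selection model $\mathcal S$ of dimension at most $D$, and suppose that $D+m<N_t$. For almost every $q$ and every $K^R$, the table $r^B$ and the $t$-way margins of $r^R$ identify $K^R$ and the $t$-way margins of $q$. They identify all of $q$ if $t=p$, or if $\log s'\in V_t$ for every $s'\in\mathcal S$.*

Raking illustrates the result. With $p$ binary items, all misclassified in the reference survey, $D+m=3p+1$ and $N_3=1+p(p-1)/2$. Three-way margins therefore suffice for $p\ge8$.

### 2.4 Differential misclassification

Errors in one item may depend on the true values of others. For instance, reported mileage may be less accurate among older drivers. Keep $J_B=\emptyset$, order the items, and give each $j\in J_R$ a known set of parents $\mathrm{pa}(j)\subseteq\{1,\dots,j-1\}$. Replace the product form of $K^R$ by

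$$
K^R(w,x)=\prod_jK_j(w_j,x_j\mid x_{\mathrm{pa}(j)}), \tag{2.4}
$$

where each conditional matrix has diagonal entries above $1/2$. Put $\rho_j=k_j\prod_{i\in\mathrm{pa}(j)}k_i$ and $\rho=\max_{j\in J_R}\rho_j$. The number of error parameters is now $m=\sum_{j\in J_R}(k_j-1)\rho_j$.

**Theorem 3.** *Assume C1, C2, C4 and (2.4), with errors independent of selection given $X$. If $c\geq1$ and $\rho m(1/c+6/T)<1$, then for every true $(v,K^R)$, the parameter is identified for almost every $q$.*

### 2.5 Point and variance estimation

Let $y$ be a further outcome observed only in $S_B$. Suppose it is independent of selection and of the recording errors given the true items. Put $\nu(w)=E\{y\,1(W=w)\mid\text{selected}\}$. The population mean of $y$ is

$$
\mu=\sum_x q(x)\,\frac{\{(K^B)^{-1}\nu\}(x)}{\{(K^B)^{-1}r^B\}(x)}. \tag{2.5}
$$

Thus ignorability is required only given the true items, not the recorded ones.

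Write $z=(r^B,r^R,\nu)$, and let $\hat z$ be its sample version, with design weights used in $S_R$. Let $\kappa$ collect the $m$ error parameters. We consider two estimating functions.

*Full-table estimator.* Assume (2.3), and let $V$ contain the two-way interactions involving items in $J_B\cap J_R$. Let the columns of $H$ be an orthonormal basis of $V^\perp$. With $\vartheta=\kappa$, set

$$
g(\vartheta;z)=H^\top\big[\log\{(K^B)^{-1}r^B\}-\log\{(K^R)^{-1}r^R\}\big]. \tag{2.6}
$$

Estimate $q$ by $(\hat K^R)^{-1}\hat r^R$, and estimate $\mu$ by substitution in (2.5).

*Calibration estimator.* Assume $J_B=\emptyset$, $V\subseteq V_t$ and $\dim V+m<N_t$. Let $b(x)$ and $f(x)$ be bases of $V$ and $V_t$. With $\vartheta=(\beta,\kappa)$ and $\hat N_R=\sum_{i\in S_R}1/\pi_i^R$, set

$$
g(\vartheta;\hat z)=\frac1{n_B}\sum_{i\in S_B}e^{\beta^\top b(x_i)}\{(K^R)^\top f\}(x_i)-\frac1{\hat N_R}\sum_{i\in S_R}\frac{f(w_i)}{\pi_i^R}. \tag{2.7}
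$$

Estimate $\mu$ by the mean of $y$ in $S_B$ with weights $e^{\hat\beta^\top b(x_i)}$. Equation (2.7) matches the reference margins to what the weighted Big Data units would have reported in the survey. It requires no table of size $T$.

In either case, $\hat\vartheta$ minimizes $g^\top\hat\Lambda g$ over a compact parameter set with the true value in its interior, where $\hat\Lambda$ converges in probability to a positive definite $\Lambda$. For (2.6), we also require the two corrected tables to be at least $\varepsilon$ in every cell, where $\varepsilon>0$ is smaller than their true entries.

**Theorem 4.** *Suppose that $\sqrt n(\hat z-z)\to N(0,\Sigma)$ in distribution for an effective sample size $n\to\infty$. For almost every $(q,v)$ and all misclassification matrices, $\Gamma=\partial g/\partial\vartheta$ has full column rank at the truth, and*

$$
\sqrt n(\hat\vartheta-\vartheta)\to N(0,\Xi\Omega\Xi^\top),\qquad \Xi=(\Gamma^\top\Lambda\Gamma)^{-1}\Gamma^\top\Lambda,\quad \Omega=g_z\Sigma g_z^\top,
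$$

*where $g_z=\partial g/\partial z$. The estimator $\hat\mu$ is root-$n$ consistent and asymptotically normal, with variance given by the delta method.*

The assumption on $\hat z$ accommodates stratification, clustering and $n_B\gg n_R$. One may estimate $\Sigma$ by linearization or by the bootstrap of Rao and Wu (1988), under their usual design conditions.

When $\Omega$ is nonsingular, two standard consequences follow for (2.6). First, with $\Lambda=\Omega^{-1}$, the minimized criterion times $n$ is asymptotically $\chi^2_{c-m}$, so the assumptions can be tested. Second, inverting the $\chi^2_c$ test of $g(\kappa;z)=0$ gives confidence sets that remain valid at the exceptional populations (Stock and Wright, 2000).

## 3. Examples and Sharpness

In Examples 2–4, the true misclassification matrices being perturbed have positive entries. Small perturbations of them are then valid misclassification matrices.

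**Example 1: the mechanism.** Suppose one binary item is misreported in the survey, with false-positive rate $a$ and false-negative rate $b$. Suppose selection multiplies its odds by the same factor in every stratum of the other, accurate items. If its prevalence in a Big Data stratum is $u$, then its reported prevalence in the survey is

$$
a+(1-a-b)\frac{\omega u}{1-u+\omega u}
$$

for an unknown $\omega>0$. Three distinct values of $u$ determine this fractional linear function. Its values at $0$ and $1$ give $a$ and $b$, and $\omega$ follows. Theorem 1 shows that the separation survives when no item is accurate and selection is nearly saturated.

**Example 2: some populations must be excluded.** Suppose $j\in J_R$ and $X_j$ is independent of the other items. Let $L$ act on coordinate $j$, have unit column sums, and be close to the identity. Then $Lq/q$ depends only on $x_j$. The parameter $(Lq,\ v-\log(Lq/q),\ K^B,\ K^RL^{-1})$ lies in the model and gives the same tables. Identification therefore depends on association among the items.

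**Example 3: C5 cannot simply be dropped.** Suppose $j\in J_B\cap J_R$ and $s(x)=s_j(x_j)s_{-j}(x_{-j})$. Take $L$ as above and $S_j=\operatorname{diag}(s_j)$. Choose a diagonal matrix $S_j'$ so that $A=S_j'LS_j^{-1}$ has unit column sums. Replace $q$ by $Lq$, $S_j$ by $S_j'$, $K_j^B$ by $K_j^BA^{-1}$, and $K_j^R$ by $K_j^RL^{-1}$. Both tables are unchanged, for every $q$. In particular, two unbiased samples cannot reveal errors that affect both of them.

**Example 4: the dimension bound in Theorem 2.** For $t=p$, the condition is $D+m<T/\bar k$. Take $j\in J_R$ with $k_j=\bar k$, and two categories $a\ne b$. Let $\mathcal S$ contain the positive functions that are arbitrary on $\{x_j=a\}$ and elsewhere depend only on whether $x_j=b$. Its dimension is at most $T/\bar k+2$.

Let $L$ move a small fraction of category $b$ to category $a$. Then $(Lq,\ sq/Lq,\ K^RL^{-1})$ is a second solution for every $q$ and every $s\in\mathcal S$. Over arbitrary selection models, the bound on $D$ is thus sharp up to an additive term $m+2$.

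## 4. Implications for the SHRP2 Analysis

Rafei et al. (2021) list 18 categorical variables common to SHRP2 and NHTS. Seven are binary, and the others have $7,3,5,4,5,4,5,4,3,6$ and $4$ listed levels. Hence $T=1{,}548{,}288{,}000$ and $\sum_jk_j(k_j-1)=206$. What follows is a calculation of the conditions, assuming C1. It is not a reanalysis of the data.

If all 18 variables may be wrong in both sources, then $m=412$. The size condition holds, since $7\bar k\,m(m+1)=8{,}337{,}644<T$. Omitting only the 18-way interaction gives $c=622{,}080$, far above $m$. Under C5, all 412 error parameters and the population table are generically identified.

That table is too large to estimate cell by cell, so Theorem 2 is the more practical route. If the SHRP2 values are taken as accurate, then $m=206$ and $N_3=779$. Three-way NHTS margins generically identify all the error rates under any selection model with $D\le572$. Raking has $D=47$, and (2.7) then has 253 unknowns and 13,789 equations. A grouped trip measure can be added as a further item, which allows both selection on that measure and misreporting of it.

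## 5. Discussion

Selection and measurement effects are confounded when an item is examined alone. When the items are examined jointly, they are generically separable as soon as the selection model leaves more free equations than there are error parameters. Equation (2.2) involves only the ratio of the two true tables. Theorem 1 therefore also identifies the error rates of two survey modes, or of two non-probability samples. The probability design is needed only to say which corrected table represents the population.

Several limitations remain. We do not decide the case $c=m$, and the constant in (2.3) is unlikely to be the best possible for small tables. The results are generic, and precision will be poor near exceptional populations such as those of Example 2. Theorem 4 is asymptotic for a fixed table. We report no simulations, and we give no algorithm guaranteed to solve the nonconvex minimization. Finally, errors are conditionally independent across items or blocks, and all items are categorical.

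Natural next steps are finite-sample bounds in terms of the strength of association among the items, errors correlated through a respondent-level trait, and continuous sensor measurements.

## References

Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* 37, 3099–3132.

Carroll, R. J., Chen, X. and Hu, Y. (2010). Identification and estimation of nonlinear models using two samples with nonclassical measurement errors. *J. Nonparametr. Stat.* 22, 379–399.

Cernat, A. (2015). Using equivalence testing to disentangle selection and measurement in mixed modes surveys. Understanding Society Working Paper 2015-01.

Chen, Y., Li, P. and Wu, C. (2020). Doubly robust inference with nonprobability survey samples. *J. Amer. Statist. Assoc.* 115, 2011–2021.

Chiantini, L. and Ottaviani, G. (2012). On generic identifiability of 3-tensors of small rank. *SIAM J. Matrix Anal. Appl.* 33, 1018–1037.

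Chipman, H. A., George, E. I. and McCulloch, R. E. (2010). BART: Bayesian additive regression trees. *Ann. Appl. Stat.* 4, 266–298.

Elliott, M. R. and Valliant, R. (2017). Inference for nonprobability samples. *Statist. Sci.* 32, 249–264.

Fienberg, S. E. (1972). The multiple recapture census for closed populations and incomplete $2^k$ contingency tables. *Biometrika* 59, 591–603.

Gour, G., Kraus, B. and Wallach, N. R. (2017). Almost all multipartite qubit quantum states have trivial stabilizer. *J. Math. Phys.* 58, 092204.

Hausman, J. A., Abrevaya, J. and Scott-Morton, F. M. (1998). Misclassification of the dependent variable in a discrete-response setting. *J. Econometrics* 87, 239–269.

Hirano, K., Imbens, G. W., Ridder, G. and Rubin, D. B. (2001). Combining panel data sets with attrition and refreshment samples. *Econometrica* 69, 1645–1659.

Hui, S. L. and Walter, S. D. (1980). Estimating the error rates of diagnostic tests. *Biometrics* 36, 167–171.

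Kim, J. K. and Tam, S.-M. (2021). Data integration by combining big data and survey sample data for finite population inference. *Int. Stat. Rev.* 89, 382–401.

Klausch, T., Schouten, B., Buelens, B. and van den Brakel, J. (2015). Adjusting measurement bias in sequential mixed-mode surveys using re-interview data. Statistics Netherlands Discussion Paper 2015-23.

Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra Appl.* 18, 95–138.

Lee, D., Morikawa, K. and Kim, J. K. (2026). A semiparametric model approach to data integration under missing not at random. arXiv:2610.41937.

Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. *Handbook of Econometrics* 4, 2111–2245.

Rafei, A., Flannagan, C. A. C., West, B. T. and Elliott, M. R. (2021). Robust Bayesian inference for Big Data: combining sensor-based records with traditional survey data. arXiv:2101.07456.

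Rao, J. N. K. and Wu, C. F. J. (1988). Resampling inference with complex survey data. *J. Amer. Statist. Assoc.* 83, 231–241.

Sauerwein, D., Wallach, N. R., Gour, G. and Kraus, B. (2018). Transformations among pure multipartite entangled states via local operations are almost never possible. *Phys. Rev. X* 8, 031020.

Sen, A. and Lahiri, P. (2024). Improving measurement error and representativeness in nonprobability surveys. arXiv:2410.18282.

Stock, J. H. and Wright, J. H. (2000). GMM with weak identification. *Econometrica* 68, 1055–1096.

van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge University Press.

Vannieuwenhuyze, J. T. A. and Loosveldt, G. (2013). Evaluating relative mode effects in mixed-mode surveys: three methods to disentangle selection and measurement effects. *Sociol. Methods Res.* 42, 82–104.

Vannieuwenhuyze, J. T. A., Loosveldt, G. and Molenberghs, G. (2014). Evaluating mode effects in mixed-mode survey data using covariate adjustment models. *J. Off. Stat.* 30, 1–21.

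Zhang, Q., Tian, Q. and Li, P. (2026). Neyman–Pearson multiclass classification under label noise via empirical likelihood. arXiv:2603.21623.

## Appendix: Theoretical Proofs

The identification equations are homogeneous in $q$. We therefore let $q$ range over $(0,\infty)^T$ in the proofs of Theorems 1(i), 2 and 3.

### A.1 Two lemmas

The first lemma combines three standard facts about semialgebraic sets: closure under projection, definable choice and $C^3$ cell decomposition (van den Dries, 1998, Chapters 2, 3, 6 and 7).

**Lemma 1.** *Let $\mathcal Z\subseteq\mathbb R^T\times\mathbb R^l$ be semialgebraic. Either its projection on $\mathbb R^T$ lies in the zero set of a nonzero polynomial, or $\mathcal Z$ contains the graph of a $C^3$ map defined on an open ball.*

The space $V^\perp$ has a basis of integer vectors. Hence, for positive tables $y$ and $y'$, the condition $\log y'-\log y\in V$ is a finite system of polynomial equations.

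The next lemma is the main step. For a matrix $G$, write $G[\mathcal A,\mathcal B]$ for its submatrix with rows in $\mathcal A$ and columns in $\mathcal B$.

**Lemma 2.** *Let $c\geq1$. Let $A(\phi)$ and $B(\phi)$ be invertible $T\times T$ matrices depending analytically on $\phi$ in an open subset of $\mathbb R^M$. Let $q\mapsto\phi(q)$ be $C^3$ near $q_0$. Suppose that, near $q_0$, the vectors $A(\phi(q))q$ and $B(\phi(q))q$ have no zero entries and*

$$
\log|A(\phi(q))q|-\log|B(\phi(q))q|\in V. \tag{A.1}
$$

*Put $\phi_0=\phi(q_0)$ and $G=A(\phi_0)B(\phi_0)^{-1}$. Then there is a set $\mathcal Y\subseteq\mathcal X$, with $|\mathcal Y|\le TM/c$, that has the following property. If $\mathcal B\cap\mathcal B'=\emptyset$, and both $G[\mathcal A,\mathcal B]$ and $G[\mathcal A,\mathcal B']$ have rank at least $|\mathcal A|-d$, then*

$$
|\mathcal A\setminus\mathcal Y|\le6M+2d.
$$

*Proof.* **Step 1: a spare equation with large support.** For $u\in V^\perp$, define

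$$
F_u(\phi,q)=\big\langle u,\ \log|A(\phi)q|-\log|B(\phi)q|\big\rangle.
$$

Let $\mathcal U_0=\{u\in V^\perp:\partial_\phi F_u(\phi_0,q_0)=0\}$. This subspace has codimension at most $M$ in $V^\perp$. Let $\mathcal Y$ be the set of cells at which every element of $\mathcal U_0$ vanishes. The restriction map $V^\perp\to\mathbb R^{\mathcal Y}$ annihilates $\mathcal U_0$, so its rank is at most $M$.

Let $\Pi$ be the orthogonal projection on $V^\perp$. Relabeling the categories of any item preserves $V^\perp$, and such relabelings act transitively on the cells. Every diagonal entry of $\Pi$ therefore equals $c/T$. The eigenvalues of $\Pi[\mathcal Y,\mathcal Y]$ lie in $[0,1]$, so

$$
M\ge\operatorname{rank}\Pi[\mathcal Y,\mathcal Y]\ge\operatorname{tr}\Pi[\mathcal Y,\mathcal Y]=c|\mathcal Y|/T.
$$

A real vector space is not a finite union of proper subspaces. We can thus fix $u\in\mathcal U_0$ that is nonzero at every cell outside $\mathcal Y$.

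**Step 2: a cubic identity.** By (A.1), $F_u(\phi(q),q)=0$ near $q_0$. Consequently

$$
F_u(\phi_0,q)=\sum_{i=1}^M\gamma_i(q)h_i(q),
$$

where

$$
\gamma_i(q)=\phi_i(q)-\phi_{0,i},\qquad h_i(q)=-\int_0^1\partial_{\phi_i}F_u\big(\phi_0+\tau\{\phi(q)-\phi_0\},q\big)\,d\tau.
$$

These functions are $C^3$. All vanish at $q_0$, the $h_i$ because $u\in\mathcal U_0$. Their $2M$ differentials at $q_0$ have a common kernel $E_0$ of codimension at most $2M$. By the product rule, the third derivative of $F_u(\phi_0,\cdot)$ at $q_0$ vanishes on $E_0\times E_0\times E_0$.

Put $y=B(\phi_0)q_0$, $y'=A(\phi_0)q_0$ and $E=B(\phi_0)E_0$. Computing that third derivative directly gives, for all $\xi,\xi',\xi''\in E$,

$$
\sum_xu(x)\frac{(G\xi)(x)\,(G\xi')(x)\,(G\xi'')(x)}{y'(x)^3}
=\sum_xu(x)\frac{\xi(x)\,\xi'(x)\,\xi''(x)}{y(x)^3}. \tag{A.2}
$$

**Step 3: a dimension count.** Let $E_{\mathcal B}$ and $E_{\mathcal B'}$ consist of the elements of $E$ supported in $\mathcal B$ and $\mathcal B'$. For $\xi\in E_{\mathcal B}$ and $\xi'\in E_{\mathcal B'}$, the right side of (A.2) is zero for every $\xi''\in E$. Hence

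$$
u\,(G\xi)(G\xi')/y'^3\in(GE)^\perp,\qquad \dim(GE)^\perp\le2M. \tag{A.3}
$$

By the rank assumption, the restrictions of $GE_{\mathcal B}$ and $GE_{\mathcal B'}$ to $\mathcal A$ each have codimension at most $2M+d$ in $\mathbb R^{\mathcal A}$. At most $2M+d$ coordinates can vanish identically on such a subspace. We can therefore fix $\xi'\in E_{\mathcal B'}$ such that $G\xi'$ has at most $2M+d$ zeros in $\mathcal A$.

Multiplication by $u\,(G\xi')/y'^3$ then has rank at least $|\mathcal A\setminus\mathcal Y|-(2M+d)$ on $\mathbb R^{\mathcal A}$. As $\xi$ ranges over $E_{\mathcal B}$, the vectors in (A.3) thus span a space of dimension at least $|\mathcal A\setminus\mathcal Y|-2(2M+d)$. This dimension is at most $2M$, which proves the lemma. ∎

### A.2 Proof of Theorem 1(i)

**Step 1: reduction.** Suppose a second parameter, marked by primes, gives the same tables. Put

$$
A_j=(K_j'^B)^{-1}K_j^B,\qquad B_j=(K_j'^R)^{-1}K_j^R,\qquad A=\bigotimes_jA_j,\qquad B=\bigotimes_jB_j.
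$$

Then $q'=Bq$, and $s'q'$ is proportional to $ASq$. Both $Bq$ and $ASq$ are positive, and

$$
\log(ASq)-\log(Bq)\in V. \tag{A.4}
$$

Call a row *mixed* if it has at least two nonzero entries. An invertible matrix with unit column sums and no mixed row is a permutation matrix. If $A_j$ is a permutation, then $K_j^B$ and $K_j'^B$ have the same columns up to order. In each matrix, the largest entry of every column is on the diagonal, so $A_j=I$. The same holds for $B_j$. If all these matrices are the identity, then $\theta'=\theta$.

Non-identification therefore requires a solution of (A.4) in which some $A_j$ or $B_j$ has a mixed row. Here the factors are invertible, $A_j=I$ for $j\notin J_B$, and $B_j=I$ for $j\notin J_R$. For fixed $s$, these conditions are semialgebraic and do not involve the true misclassification matrices.

By Lemma 1, either the conclusion of the theorem holds, or such a solution can be chosen as a $C^3$ function of $q$ on a ball. We rule out the second possibility.

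**Step 2: the effective number of parameters.** Take a point $q_0$ of the ball at which the factors have the largest number of nonzero entries. By continuity, their zero patterns are constant near $q_0$. Let $\alpha_j$ and $\beta_j$ be the numbers of mixed rows of $A_j$ and $B_j$.

Divide each row of each factor by a designated nonzero entry. This changes $\log|ASq|-\log|Bq|$ only by a sum of functions of single items, which belongs to $V$. From now on, $A_j$ and $B_j$ denote the rescaled matrices.

A mixed row now has at most $k_j-1$ free entries, and any other row has none. Let $\phi\in\mathbb R^M$ list the free entries. Then

$$
M\le\sum_j(\alpha_j+\beta_j)(k_j-1)\le\tau m,\qquad \tau=\max_j\frac{\max(\alpha_j,\beta_j)}{k_j}\in(0,1].
$$

We may assume that $\tau=\alpha_j/k_j$ for some $j\in J_B$. Otherwise, use $Sq$ as the variable. This replaces $(A,B,s)$ by $(B,A,1/s)$ and interchanges $J_B$ and $J_R$, and C5 is unaffected.

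Apply Lemma 2 to the matrices $AS$ and $B$, so that $G=ASB^{-1}$. It gives

$$
|\mathcal Y|\le\frac{T\tau m}{c}=\alpha_j\,\frac{T}{k_j}\,\frac mc.
$$

The $\alpha_j$ mixed rows of $A_j$ correspond to disjoint slices of the table. For one of these rows, say $a$, the slice $\mathcal A=\{x_j=a\}$ therefore satisfies

$$
|\mathcal A\setminus\mathcal Y|\ge\left(1-\frac mc\right)\frac T{k_j}. \tag{A.5}
$$

**Step 3: two blocks of nearly full rank.** For a category $b$, put $\eta_b(\zeta)=A_j(a,\zeta)B_j^{-1}(\zeta,b)$. Let $A_{-j}$ and $B_{-j}$ be the tensor products of the other factors. Then

$$
G[\mathcal A,\{x_j=b\}]=A_{-j}\operatorname{diag}\Big(\sum_\zeta\eta_b(\zeta)\,s(\zeta,\cdot)\Big)B_{-j}^{-1}. \tag{A.6}
$$

Row $a$ of $A_j$ is nonzero in two distinct positions $\zeta$ and $\zeta'$. Rows $\zeta$ and $\zeta'$ of $B_j^{-1}$ are linearly independent, so they have a nonzero $2\times2$ minor. Hence there are $b\ne b'$ with $B_j^{-1}(\zeta,b)\ne0$ and $B_j^{-1}(\zeta',b')\ne0$. In particular, $\eta_b\neq0$ and $\eta_{b'}\ne0$.

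If $j\notin J_R$, then $B_j=I$. Each of $\eta_b$ and $\eta_{b'}$ has a single nonzero entry, and both blocks (A.6) are invertible. If $j\in J_R$, then C5 shows that a nonzero vector is orthogonal to at most $k_j-1$ columns of the matrix arrangement of $s$. In either case, both blocks have rank at least $|\mathcal A|-(k_j-1)$.

**Step 4: conclusion.** Combining Lemma 2 with (A.5), and using $2(k_j-1)\le m$, gives

$$
\left(1-\frac mc\right)\frac T{k_j}\le6m+2(k_j-1)\le7m.
$$

This contradicts (2.3). For the last assertion of the theorem, note that $c\ge m+1$ and $T>7\bar k\,m(m+1)$ imply (2.3). ∎

*Verification that C5 holds almost everywhere.* Each minor in C5 is analytic in $v$, so it suffices to find one $v$ at which it is nonzero. Take $v(x)=(x_j-1)\lambda(x_{-j})$, where $\lambda$ is additive and injective. This uses only main effects and two-way interactions involving $j$. The minors of $s$ and $1/s$ are then Vandermonde determinants with distinct nodes.

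### A.3 Proofs of Theorem 1(ii) and Corollary 1

Let $\Phi(\theta)=(r^B,r^R)$, with the unknown matrices ranging over $\mathcal K$. This map is analytic on a connected parameter space of dimension

$$
(T-1)+(T-c-1)+m=2(T-1)+m-c.
$$

Near any given misclassification matrices $K_{0j}$, write $K_j=K_{0j}L_j$. Then $\Phi(q,v,K_0L)$ is an invertible linear transformation of $\Phi(q,v,L)$. The rank of the differential of $\Phi$ therefore depends only on $(q,v)$. By analyticity, it attains its maximum on an open set of $(q,v)$ of full measure.

The constant rank theorem now gives a dichotomy on that set.

> (R) Either the differential of $\Phi$ is injective at every point, or every point lies on a fiber of $\Phi$ of positive dimension.

If $c<m$, the parameter dimension exceeds the dimension $2(T-1)$ of the target space, so the second alternative holds. Points of the fiber near matrices with positive entries are valid parameters. This proves Theorem 1(ii).

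For Corollary 1(a), we have $m=2pk(k-1)$, and $\ell\le p-1$ gives $c\ge(k-1)^p$. The left side of (2.3) is at most

$$
\frac{2pk}{(k-1)^{p-1}}+\frac{14p(k-1)}{k^{p-2}}.
$$

This decreases in $k\ge3$ and $p\ge8$, and is below $0.69$ at $(k,p)=(3,8)$. If $\ell=p$, then $c=0<m$.

For Corollary 1(b), we have $m=4p$, and $\ell\le p-3$ gives $c\ge1+p(p+1)/2$. The left side of (2.3) is at most

$$
\frac{4p}{1+p(p+1)/2}+\frac{56p}{2^p}.
$$

This decreases in $p\ge11$ and is below $0.96$ at $p=11$. If $\ell\ge p-2$, then $c\le p+1<m$.

In both parts, C5 holds almost everywhere because $\ell\ge2$. ∎

### A.4 Proof of Theorem 2

Suppose $(q',s',K')$ gives the same $r^B$ and the same $t$-way reference margins as $(q,s,K)$. After rescaling $s'$ within $\mathcal S$, we have $q'=\lambda q$ with $\lambda=s/s'$. Put $L=K'^{-1}K=\bigotimes_jL_j$.

Each factor of $K'$ has unit column sums, so $K'^\top$ maps $V_t$ onto itself. Equality of the reference margins is therefore equivalent to

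$$
\langle\lambda f-L^\top f,\ q\rangle=0\qquad\text{for all }f\in V_t. \tag{A.7}
$$

Suppose $L\ne I$. Since the column sums are one, $L_j(a,b)\ne0$ for some $j\in J_R$ and $a\ne b$. Consider functions $f(x)=1(x_j=a)\tilde f(x_{-j})$, where $\tilde f$ has interactions of order at most $t-1$. They belong to $V_t$ and form a space of dimension at least $N_t$.

On the slice $\{x_j=b\}$, we have

$$
\lambda f-L^\top f=-L_j(a,b)\,L_{-j}^\top\tilde f.
$$

This is injective in $\tilde f$. Thus (A.7) contains $N_t$ linearly independent linear equations in $q$, whatever $\lambda$ is.

Fix $(j,a,b)$ and one of the countably many parametrizations of $\mathcal S$. The pair $(s',L)$, with $L$ invertible and $L_j(a,b)\ne0$, is described by a point in an open set of dimension $D+m$. The pairs consisting of such a point and a vector $q$ that satisfies those $N_t$ equations form a $C^1$ manifold. Its dimension is $D+m+T-N_t<T$, so its projection on $q$ has measure zero.

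Taking a countable union gives a null set that does not depend on $K$. Outside it, $L=I$, and (A.7) says that $q'$ and $q$ have the same $t$-way margins. For $t=p$, this gives $q'=q$. If instead $\log\lambda\in V_t$, take $f=\log\lambda$ in (A.7). Then $\langle\log q'-\log q,\ q'-q\rangle=0$, which again gives $q'=q$. ∎

### A.5 Proof of Theorem 3

Let $K_j$ now denote the $T\times T$ matrix that misclassifies coordinate $j$ according to the current values of its parents and leaves the other coordinates fixed. Since parents have smaller indices, $K^R=K_1K_2\cdots K_p$.

A different parameter giving the same tables must have $K'^R\ne K^R$. With $A=(K'^R)^{-1}K^R$, it satisfies $Aq>0$ and $\log(Aq)-\log(Sq)\in V$.

Suppose such a parameter exists for a set of $q$ of positive measure. Lemma 1 provides a $C^3$ choice of its $m$ error parameters on a ball. Apply Lemma 2 with these parameters and $B=S$, so that $M=m$ and $G=AS^{-1}$.

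At $q_0$, let $j$ be the first index with $K_j'\ne K_j$. Then

$$
A=(K'_{j+1}\cdots K'_p)^{-1}\,(K_j'^{-1}K_j)\,(K_{j+1}\cdots K_p).
$$

Choose a parent configuration $\zeta$ at which the two conditional matrices for item $j$ differ. By Step 1 of A.2, the corresponding block of $K_j'^{-1}K_j$ has a mixed row $a$, with nonzero entries in columns $b\ne b'$. Let $\mathcal A,\mathcal B,\mathcal B'$ be the sets on which $x_{\mathrm{pa}(j)}=\zeta$ and $x_j$ equals $a,b,b'$, respectively. Each has $T/\rho_j$ cells.

On $[\mathcal A,\mathcal B]$ and $[\mathcal A,\mathcal B']$, the middle factor is a nonzero multiple of the identity. The outer factors and $S^{-1}$ are invertible and do not change $x_1,\dots,x_j$. Both corresponding blocks of $G$ are therefore invertible. Lemma 2 with $d=0$ gives

$$
\frac T\rho-\frac{Tm}c\le|\mathcal A\setminus\mathcal Y|\le6m,
$$

contrary to the hypothesis. ∎

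### A.6 Proof of Theorem 4

For the calibration estimator, let $\Phi$ consist of $r^B$ and the $t$-way margins of $r^R$. The argument for (R) applies unchanged, because product misclassification acts invertibly on these margins.

For either estimator, the second alternative in (R) would make $\theta$ unidentified on an open set of $(q,v)$. This contradicts Theorem 1(i) or Theorem 2. Hence, for almost every $(q,v)$, the parameter is identified and the differential of $\Phi$ is injective. Fix such a $(q,v)$.

Suppose $\Gamma\dot\vartheta=0$, and move $\vartheta$ in the direction $\dot\vartheta$ while holding the true $z$ fixed.

For (2.6), set $q=(K^R)^{-1}r^R$, and let $v$ be the projection on $V$ of the left side of (2.2). The discarded component is $Hg$, which vanishes to first order. Thus $\Phi$ has derivative zero along this curve, and injectivity gives $\dot\kappa=0$.

For (2.7), set $v=-\beta^\top b$, and take $q$ proportional to $r^Be^{\beta^\top b}$. Again $\Phi$ has derivative zero. So $\dot\kappa=0$ and $\dot\beta^\top b$ is constant. The equation for $f=1$ forces this constant to be zero.

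Therefore $\Gamma$ has full column rank in both cases.

The function $g$ is continuous on the compact set over which we minimize, and $g(\vartheta;\hat z)\to0$ in probability at the true value. Any limit point of $\hat\vartheta$ thus solves $g(\cdot\,;z)=0$, and identification makes it the true value. This proves consistency.

The true value is interior, and $g$ is smooth near it. The first-order conditions then give the usual expansion (Newey and McFadden, 1994, Theorem 3.2):

$$
\sqrt n(\hat\vartheta-\vartheta)=-\Xi\,g_z\sqrt n(\hat z-z)+o_p(1).
$$

Finally, $\hat\mu$ is a smooth function of $(\hat\vartheta,\hat z)$ that equals $\mu$ at the true values. The delta method completes the proof. ∎
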